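\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\tK}{\widetilde K}

\title[Surface sections and the local Brunella alternative]
{Surface sections and the local Brunella alternative on smooth and singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local Brunella alternative asks that a germ of codimension one foliation either have an invariant hypersurface or have a germ of analytic curve through the origin in each of its leaves. We prove it in every dimension $n\geq 3$ under a condition on a single surface section, which a plane section satisfies when its reduction has no nodal corner. On $(\C^n,0)$ nothing else is required. In particular the alternative holds whenever the tangent cone is reduced. For foliations without saddle-nodes, the ambient space may be any normal singularity. In dimension three we also allow invariant surfaces and obtain an ``all or nothing'' law for the leaves that contain a curve. The main step recovers an invariant hypersurface from the moments of a nodal separator. Examples show that the conditions on the section cannot be removed.
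\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper extends the main theorem of Cano and Ravara-Vago \cite{CRV} on the local version of Brunella's alternative.

A non-dicritical germ of codimension one foliation on $(\C^n,0)$ has an invariant hypersurface \cite{CC,CM}. A dicritical one may have none \cite{Jou}, and one then expects the leaves to contain analytic curves. We consider this question for a codimension one foliation $\F$ on a normal analytic germ $(X,0)$ of dimension $n\geq 3$. The property under study is the following:
\begin{quote}\em
$(\star)$ There are arbitrarily small open neighborhoods $U$ of the origin such that every leaf of $\F|_U$ contains a germ of analytic curve at the origin.
\end{quote}
Leaves are taken outside the singular loci of $X$ and $\F$. A leaf $L$ contains a germ of curve at the origin if there is a non-constant holomorphic germ $\gamma:(\C,0)\to (X,0)$ with $\gamma(t)\in L$ for $t\neq0$.

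The foliation is \emph{complex hyperbolic} (CH) if no generically transversal map $(\C^2,0)\to(X,0)$ pulls it back to a foliation with a saddle-node in its reduction of singularities. The known results concern CH-foliations on $(\C^3,0)$ without invariant surface. Cano, Ravara-Vago and Soares \cite{CRS} obtained $(\star)$ when some reduction of singularities has no nodal component. For relatively isolated foliations, they showed that a failure of $(\star)$ requires a singular curve which is generically dicritical or carries a nodal separator. The main theorem of \cite{CRV} gives $(\star)$ for \emph{special relatively isolated} foliations. These are desingularized by blowing up only points and non-compact curves of equireduction. It is also conjectured in \cite{CRV} that this last hypothesis is unnecessary. Nodal components of non-dicritical foliations were later studied in any dimension in \cite{CMR}.

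The hypotheses above bear on the whole reduction of singularities in dimension three. We replace them by a condition on one surface through the origin.

A \emph{section} of $\F$ is a surface $\Delta=z^{-1}(0)$, where $z:(X,0)\to(\C^{n-2},0)$ is holomorphic and, at each point of $\Delta\setminus\{0\}$, both $X$ and $\F$ are non-singular and the restriction of $z$ to the leaf is a submersion. It is a \emph{plane section} if moreover $X=\C^n$ and $z$ is a submersion at the origin. Thus a plane section is a smooth surface on which a generator $\omega$ of $\F$ restricts to a form with at most an isolated zero.

Let $\sigma:(\widetilde\Delta,D)\to(\Delta,0)$ be a resolution of $\Delta$ which reduces the singularities of $\F|_\Delta$. Here $D$ is a curve with simple normal crossings whose dicritical components are everywhere transversal to the foliation. A singular point is \emph{nodal} if the ratio of its eigenvalues is a positive irrational number. Remove from the dual graph of $D$ the edges given by nodal corners. Each connected component of the remaining graph defines a union of components of $D$, which we call a \emph{block}. A block is \emph{logarithmic} if the foliation is given in a neighborhood of it by a closed meromorphic $1$-form with simple poles.

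\begin{definition}
A section is \emph{tame} if, for some $\sigma$ as above, the dual graph of $D$ is a tree and at most one block is not logarithmic.
\end{definition}

The graph is a tree if $\Delta$ is smooth or has a rational singularity. If there is no nodal corner, there is only one block and the second condition is empty. Our results are the following.

\begin{theorem}\label{t:smooth}
Let $\F$ be a germ of codimension one foliation on $(\C^n,0)$, $n\geq3$, without invariant hypersurface. If $\F$ has a tame plane section, for instance one without nodal corners, then $\F$ satisfies $(\star)$.
\end{theorem}

Saddle-nodes are allowed, and nothing is assumed about the components of the singular locus. The hypothesis can often be read on the first non-zero jet. Write $\omega=\omega_\nu+\omega_{\nu+1}+\cdots$ as a sum of homogeneous forms with $\omega_\nu\ne0$, and let $R$ be the radial vector field.

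\begin{corollary}\label{c:jet}
Assume that the polynomial $\omega_\nu(R)$ is non-zero and square-free, or that it is zero and the coefficients of $\omega_\nu$ have no common factor. Then $\F$ has an invariant hypersurface or satisfies $(\star)$.
\end{corollary}

The main theorem of \cite{CRV} is a particular case of this corollary, as we check in Section \ref{s:proofs}. For CH-foliations we need no restriction on the ambient singularity.

\begin{theorem}\label{t:singular}
Let $\F$ be a CH-foliation without invariant hypersurface on a normal germ $(X,0)$ of dimension $n\geq3$. If $\F$ has a tame section, then $\F$ satisfies $(\star)$.
\end{theorem}

In dimension three we can also allow invariant surfaces.

\begin{theorem}\label{t:law}
Let $\F$ be a CH-foliation on a normal germ of dimension three, with a section whose dual graph is a tree without nodal corners. Assume that no separatrix of the section through a nodal point lies in a germ of invariant surface. Then either $\F$ satisfies $(\star)$, or finitely many germs of invariant surfaces contain all the germs of curves at the origin that lie in leaves.
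\end{theorem}

Section \ref{s:examples} shows that neither condition in the definition of tameness can be dropped. The condition on the blocks is needed even on $(\C^3,0)$, so the conjecture of \cite{CRV} does require some additional hypothesis. On a singular space, it is not enough that all the singularities of $\F$ outside the origin be simple. We do not know whether Theorem \ref{t:singular} holds in the presence of saddle-nodes.

Let us outline the proof. If $(\star)$ fails, the leaves without curves accumulate at the origin. We intersect their closure with a threefold containing $\Delta$ and find either a complete partial separatrix or a \emph{nodal separator} $H$. The latter is an invariant real hypersurface near which $\F$ is locally given by closed $1$-forms. This step builds on \cite{CC,CRS} and on the two-dimensional results of Camacho and Rosas \cite{CR}. Nodal separators in dimension two are due to Mar\'{\i}n and Mattei \cite{MM}. We then integrate the logarithmic derivative of the integrating factor over the intersections of $H$ with a family of curves. Tameness forces these moments to satisfy a linear recurrence, whose characteristic polynomial yields an invariant hypersurface. Moments are a classical tool for constructing analytic sets, see \cite{HL}. The passage from a section to the ambient space is in the spirit of \cite{CM}.

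\section{Extension of separatrices from a section}\label{s:sections}

Embed $(X,0)$ in some $(\C^m,0)$, with coordinates $w$. Let $\Sigma$ be the union of the origin and the singular loci of $X$ and $\F$. Until Section \ref{s:proofs} we fix a tame section $\Delta$, a morphism $\sigma$, and a block $Z_0$ such that every other block $Z$ is logarithmic. For each $Z\neq Z_0$ we fix a closed form $\eta_Z$ with simple poles defining the foliation near $Z$.

A separatrix of $\F|_\Delta$ is \emph{isolated} if its strict transform passes through a singular point of the reduced foliation. Let $\B$ be the finite set formed by the isolated separatrices and by the images of the curves of zeros and poles of the $\eta_Z$ that are not contained in $D$. These images are also separatrices. Indeed, near a non-singular point with submersive first integral $f$, the closed meromorphic forms defining a foliation are the forms $h(f)\,df$.

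Choose generic linear forms $x,y$ on $\C^m$. Then $(x,y)$ is finite on $\Delta$ and injective on the union of the curves of $\B$. Moreover $x$ is non-constant on each of these curves and is a submersion on $\Delta\setminus\{0\}$.

Let $\Gamma$ be a non-empty union of curves of $\B$. The function $x$ makes $\Gamma\setminus\{0\}$ a covering of a punctured disc, of some degree $d$. On the plaque of $\F$ through a point of $\Gamma\setminus\{0\}$, the functions $(x,z)$ are local coordinates, so $y=y_i(x,z)$ there. Put
$$
P_\Gamma(x,z;v)=\prod_{i=1}^d\bigl(v-y_i(x,z)\bigr).
$$
Its coefficients are holomorphic near $\{0<|x|<\epsilon,\ z=0\}$. Given a line $\ell\subset\C^{n-2}$ through the origin, we say that $\Gamma$ \emph{extends over} $\ell$ if the restrictions of these coefficients to $\C\times\ell$ extend holomorphically to the origin.

\begin{lemma}\label{l:lines}
Assume that for each line $\ell$ some $\Gamma$ extends over $\ell$. Then one of these curves $\Gamma$ is contained in a germ of invariant hypersurface of $\F$.
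\end{lemma}

\begin{proof}
Near a small circle of the $x$-axis, expand each coefficient of $P_\Gamma$ as
$\sum_{j\in\mathbb Z,\,k\geq0}c_{jk}(z)x^j$, where $c_{jk}$ is a homogeneous polynomial of degree $k$. The expansion does not depend on the circle. Let $V_\Gamma\subset\C^{n-2}$ be the set of common zeros of all the $c_{jk}$ with $j<0$. If $\Gamma$ extends over $\ell$, then $\ell\subset V_\Gamma$. Thus finitely many algebraic sets $V_\Gamma$ cover $\C^{n-2}$, and one of them is the whole space.

For this $\Gamma$, the function $P_\Gamma(x,z;y)$ is holomorphic on $(X,0)$. It is not identically zero, because $(x,y,z):(X,0)\to(\C^n,0)$ is finite and hence surjective. It vanishes on the plaques along $\Gamma\setminus\{0\}$. The irreducible components of its zero set that contain these plaques are invariant.
\end{proof}

\section{Closed saturated sets}

Let $U$ be a representative of $X$. Denote by $G$ the interior of the union of the leaves of $\F|_U$ that contain a germ of curve at the origin, and put
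$$K=U\setminus(\Sigma\cup G).$$
This set is saturated. It is the closure in $U\setminus\Sigma$ of the union of the leaves without such a curve. If $0\notin\overline K$, all the leaves of $U\setminus\overline K$ contain a curve. Hence, \emph{if $(\star)$ fails, we can choose $U$ with $0\in\overline K$.}

The following maximum principle shows that $K\cap\Delta$ then accumulates at the origin.

\begin{lemma}\label{l:max}
Let $(W,0)$ be an irreducible germ of dimension $k\geq3$ with a codimension one foliation, and let $\Sigma'$ be a proper analytic subset containing both singular loci. Let $A$ be a closed saturated subset of $W\setminus\Sigma'$ with $0\in\overline A$. For any holomorphic $f:(W,0)\to(\C^{k-2},0)$, the origin is not isolated in $\overline A\cap f^{-1}(0)$.
\end{lemma}

\begin{proof}
Otherwise the boundary of a small ball misses $\overline A\cap f^{-1}(c)$ for $c=0$, and so for all small $c$. Take $a\in A$ near the origin, put $c=f(a)$, and choose a holomorphic function $h$ vanishing on $\Sigma'$ with $h(a)\neq0$. On the part of $\overline A\cap f^{-1}(c)$ inside the ball, $\log|h|+\|w\|^2$ attains its maximum at a point of $A$. The leaf through this point meets $f^{-1}(c)$ in dimension at least one. This is impossible, since the function is strictly plurisubharmonic.
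\end{proof}

We need two facts in dimension two, both essentially contained in \cite{CR}. A separatrix of a simple singular point is \emph{strong} if it is tangent to the eigendirection of a non-zero eigenvalue. Strong separatrices converge.

\begin{lemma}\label{l:local}
Let $p$ be a simple non-nodal singular point in dimension two. Let $A$ be a closed set such that $A\setminus\{p\}$ is saturated and accumulates at $p$. If $A$ does not contain a given strong separatrix, then $A$ coincides near $p$ with the other separatrix.
\end{lemma}

\begin{proof}
In suitable local coordinates the given separatrix is $\xi=0$ and the foliation is $\xi^{k+1}d\zeta=b(\xi,\zeta)d\xi$. Here $b(0)=0$, $\lambda=\partial_\zeta b(0)\neq0$, and $\lambda\notin\R_{>0}$ if $k=0$. The set $A$ meets $\xi=0$ only at $p$, so its slices $\xi=\mathrm{const}$ shrink to $p$ as $\xi\to0$. Therefore the solutions with initial value in $A$ can be continued along every path in a small punctured disc.

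There is $c\in\C$ with $\operatorname{Re}(c\lambda)>0$ such that $\dot\xi=c\,\xi^{k+1}$ has a trajectory tending to $0$. Along it, the difference $\delta$ of two such solutions tends to $0$ and satisfies $\dot\delta=(c\lambda+o(1))\delta$. Hence $\delta=0$, and $A$ is the graph of a holomorphic function of $\xi$.
\end{proof}

We recall Camacho's theorem \cite{Cam}, in the form \cite[Theorem 4]{CR}. Let $Z$ be a compact connected invariant curve with normal crossings, carrying only simple singular points. Assume that its dual graph is a tree and its intersection matrix is negative definite. Then at some smooth point of $Z$ the Camacho--Sad index of $Z$ is not in $\R_{\geq0}$. This point is singular and non-nodal, and its separatrix transversal to $Z$ is strong. In particular, $\F|_\Delta$ has a separatrix, either by this theorem or because $D$ has a dicritical component.

\begin{lemma}\label{l:tree}
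Let $D'$ be the exceptional divisor of a sequence of point blow-ups over $(\C^2,0)$. Consider a foliation near $D'$ whose singular points on the invariant components of $D'$ are simple. Let $A$ be the closure of a saturated subset of the complement of $D'$. If $A$ contains an invariant component, then it contains a germ of invariant curve, not lying in $D'$, through a singular point on an invariant component.
\end{lemma}

\begin{proof}
Apply Camacho's theorem to a connected component $Z$ of the union of the invariant components contained in $A$. Near the point obtained, $A$ is not reduced to $Z$. By Lemma \ref{l:local} it contains the transversal separatrix. This curve is not in $D'$, by the maximality of $Z$.
\end{proof}

\section{Partial separatrices}\label{s:partial}

In this section and the next two we assume that $0\in\overline K$, and we fix a line $\ell\subset\C^{n-2}$. Put $Y=z^{-1}(\ell)$, so that $Y=X$ when $n=3$.

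We shall use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}: in an irreducible germ of dimension $k$, the zero set of at most $k-2$ functions remains connected after removing the origin. Thus $\Delta\setminus\{0\}$ is connected. Along it, $Y$ is a smooth threefold transversal to $\F$. It follows that $Y$ is irreducible of dimension three. Let $\Sigma_Y$ be the set of points of $Y$ that lie in $\Sigma$, or at which the map induced by $z$ from the leaf to $\C^{n-2}/\ell$ is not a submersion. Then $\Sigma_Y\cap\Delta=\{0\}$, so $\dim\Sigma_Y\leq1$.

By Hironaka's theorem there is a resolution of $Y$, isomorphic outside $\Sigma_Y$, in which the preimages of $0$ and of $\Sigma_Y$ are normal crossings divisors. When $Y$ is smooth we take a composition of blow-ups with smooth centers. By Cano's theorem \cite{Can}, further blow-ups with smooth invariant centers give
$$\pi:(M,F)\to(Y,0),\qquad F=\pi^{-1}(0),$$
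such that all points are simple for $\pi^*\F$ and the total exceptional divisor $E$. The fiber $F$ is connected and is the union of the compact components of $E$. We recall the description of this situation.

\smallskip
(S1) \emph{Simple points} \cite{Can,CC}. Near $p\in E$ the foliation is the product of a polydisc by a foliation in $\tau\leq3$ variables $x_1,\dots,x_\tau$. The dicritical components through $p$ are among the $x_i=0$ with $i>\tau$. In formal coordinates the foliation is given by one of the forms
$$
\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i},\qquad
\sum_{i=1}^kp_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^\tau\lambda_i\frac{dx_i}{x_i}.
$$
In the first one, no non-trivial combination of the $\lambda_i$ with non-negative integer coefficients vanishes. In the second one, $1\leq k\leq\tau$, the $p_i$ are positive integers and $\psi(0)=0$.

Suppose that $p$ lies on an invariant component of $E$. The formal surfaces $x_i=0$, $i\le\tau$, are the \emph{branches} at $p$. Their pairwise intersections, the \emph{axes}, are the singular curves through $p$. At most one branch is not a component of $E$. We call it the \emph{trace surface} at $p$, and its axes are \emph{trace curves}. A \emph{partial separatrix} is a connected component of the union of the trace curves. It is \emph{complete} if it meets no compact dicritical component.

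\smallskip
(S2) \emph{The Cano--Cerveau construction} \cite{CC}, see also \cite[Section 3]{CRV}. A germ of curve at such a point $p$, tangent to the foliation and not contained in $E$, lies in a convergent trace surface. If the trace surface converges at one point of a partial separatrix, it converges at all of them, and these germs glue to an invariant surface $S$. If the partial separatrix is complete, $\pi(S)$ is a germ of invariant surface in $(Y,0)$.

\smallskip
(S3) \emph{Nodal points.} The point $p$ is \emph{nodal} if it has the first normal form with real $\lambda_i$, not all of the same sign. The coordinates can then be chosen convergent \cite{CLN}, see \cite[Section 2]{CRS}. An axis is \emph{nodal} if its generic point is.

\smallskip
The curve $\pi(E)$ may have components outside $\Sigma_Y$. Since the centers are invariant, such a component $\gamma$ lies in a leaf. Over $\gamma\setminus\{0\}$ the divisor $E$ is then invariant and there are local holomorphic first integrals. So there are no nodal points over $\gamma\setminus\{0\}$, and the strict transforms of the plaques along it are convergent trace surfaces.

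Let $\tK$ be the closure in $M$ of $\pi^{-1}(K)\setminus E$. It is saturated outside the singular locus, and it is compatible with the local products of (S1). By Lemma \ref{l:max}, $\tK\cap F\neq\emptyset$. Moreover,
\begin{equation}\label{e:dic}
\tK\ \text{ meets no compact dicritical component of }E.
\end{equation}
Indeed, near a point of such a component, say $x_3=0$, the lines parallel to the $x_3$-axis and not contained in $E$ project to germs of curves at the origin lying in leaves. They fill an open subset of $Y\setminus\Sigma_Y$, whose saturation in $X$ is open and hence contained in $G$. In the same way, a separatrix of $\F|_\Delta$ contained in $K\cup\{0\}$ is isolated.

\begin{proposition}\label{p:trace}
If $\tK$ contains a convergent trace surface at a point of a trace curve, then some $\Gamma$ extends over $\ell$.
\end{proposition}

\begin{proof}
Let $S$ be the surface given by (S2) along the corresponding partial separatrix. Near each point, $S\setminus E$ lies in a single leaf, so $S\subset\tK$. By \eqref{e:dic} the partial separatrix is complete. Thus $\pi(S)$ is a germ of invariant surface contained in $\overline K$. It meets $\Delta$ in a non-empty union $\Gamma$ of isolated separatrices, and it coincides with the plaque of $\F|_Y$ near each point of $\Gamma\setminus\{0\}$. The map $(x,z):\pi(S)\to\C\times\ell$ is finite. The characteristic polynomial of $y$ for this map extends $P_\Gamma$.
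\end{proof}

\begin{proposition}\label{p:nobranch}
Assume that $Y$ is smooth and that $\tK$ contains no trace surface. Then $\tK$ contains no invariant component of $E$.
\end{proposition}

\begin{proof}
Suppose that $\tK$ contains an invariant component $E_i$.

Assume first that $E_i$ is not compact. Take a plane $\Pi$ transversal to the curve $\pi(E_i)$ at a point $a\neq0$ near the origin. Then $\pi^{-1}(\Pi)\to(\Pi,a)$ is a sequence of point blow-ups, and $\pi^{-1}(\Pi)$ is transversal to $E$ and to the singular curves. Lemma \ref{l:tree} and the local product structure give a trace surface in $\tK$, a contradiction.

Assume now that $E_i$ is compact. Let $\gamma(t)$ be the image of a germ of curve transversal to $E_i$ at a generic point $p$. For a generic $e\in\C^3$, the projection along $e$ is injective on the germ of curve $\gamma\cup\pi(E)$. Hence $\phi(t,s)=\gamma(t)+se$ satisfies $\phi^{-1}(\pi(E))=\{0\}$. It is generically transversal to $\F$, because $\gamma$ is. Blow up points of $(\C^2,0)$ until $\phi^*\F$ is reduced and $\phi$ lifts to a morphism $\tilde\phi$ into $M$. Let $A$ be the closure of the preimage of $\phi^{-1}(K)$.

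Let $f$ be a local first integral at $p$ with $E=(f=0)$, and let $q$ be a point with $\tilde\phi(q)=p$. Near $q$, the open map $f\circ\tilde\phi$ vanishes exactly on the exceptional divisor. The set $\tK$ contains plaques $f=c$ with $c\neq0$ arbitrarily small. Therefore the components through $q$ are invariant and contained in $A$. By Lemma \ref{l:tree}, some leaf in $K$ contains a germ of curve at the origin of $Y$, not lying in $\pi(E)$. By \eqref{e:dic} and (S2), its strict transform lies in a convergent trace surface. This surface is contained in $\tK$, again a contradiction.
\end{proof}

\section{Nodal separators}

At a nodal point $p$, in a linearizing polydisc, put
$$\eta_p=\sum\lambda_i\frac{dx_i}{x_i},\qquad u_p=\sum\lambda_i\log|x_i|.$$
Two $\lambda_i$ of opposite signs have an irrational ratio. In polar coordinates one sees that each leaf outside the branches is dense in a level of $u_p$. The closure of a level is obtained by adding the nodal axes.

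In particular, meromorphic first integrals at $p$ are constant. So $\eta_p$ is, up to a constant factor, the only closed meromorphic form defining the foliation at $p$, and $u_p$ is well defined up to a real affine transformation. The same holds at nodal points in dimension two.

\begin{definition}
Let $\widetilde H$ be a closed subset of a neighborhood of $F$ that meets $F$. Assume that each $p\in\widetilde H\cap F$ is nodal and that $\widetilde H$ is, near $p$, the closure of one level of $u_p$. Then $H=\pi(\widetilde H)\setminus\Sigma_Y$ is called a \emph{nodal separator}.
\end{definition}

The points of $\widetilde H\cap E$ are nodal or lie on dicritical components, so they project into $\Sigma_Y$. Hence, near the origin, $H$ is a smooth closed saturated real hypersurface of $Y\setminus\Sigma_Y$, disjoint from $\pi(E)$, with $0\in\overline H$.

Let $N$ be the set of points of $\tK\cap F$ at which some branch is not contained in $\tK$. A divergent branch counts as not contained. The complement of $N$ in $\tK\cap F$ is open in $F$, by \eqref{e:dic}. So $N$ is compact and, since $F$ is connected,
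\begin{equation}\label{e:empty}
N=\emptyset\ \Longrightarrow\ F\subset\tK .
\end{equation}

\begin{proposition}\label{p:separator}
Assume that $N\neq\emptyset$ and that one of the following conditions holds:
\begin{enumerate}
\item[(I)] $\tK$ contains no trace surface and no invariant component of $E$.
\item[(II)] $\F$ is a CH-foliation and, near each point of $F$, the set $\tK$ is the closure of its part outside the branches.
\end{enumerate}
Then there is a nodal separator.
\end{proposition}

\begin{proof}
In case (II) no axis at a point of $F$ is a saddle-node. This is immediate if $\tau=2$. If $\tau=3$, the normal forms would give two saddle-node axes, and one of them would lie in $F$. Thus all branches are strong along their axes, and they converge.

We first prove that every $p\in N$ is nodal. Note that $\tau\geq2$, since $\tK$ is saturated. We use two observations at $p$.

(a) \emph{An axis contained in $\tK$ and in a branch $B\not\subset\tK$ is nodal.} Along this axis some strong branch is not contained in $\tK$: in case (II) it is $B$, and in case (I) any strong branch will do. The set $\tK$ is not reduced there to the other branch. We conclude by Lemma \ref{l:local}, applied to a transversal surface.

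(b) \emph{A convergent branch $B\not\subset\tK$ contains a nodal axis.} The set $\tK\cap B$ is contained in the axes. By Lemma \ref{l:max} on $(M,p)$, it is not reduced to $p$. By the product structure it contains an axis, and (a) applies.

In both cases there is a convergent branch $B\not\subset\tK$, and so a nodal axis $B\cap B'$. This suffices if $\tau=2$. If $\tau=3$, let $B''$ be the third branch. A nodal axis occurs only in the first normal form, or in the second one with $k=1$ and $B''=(x_1=0)$. In either case $B''$ is strong along its axes, hence convergent by (S2). If $B''\not\subset\tK$, it contains a nodal axis by (b). If $B''\subset\tK$, then $B\cap B''$ is nodal by (a). So two axes are nodal, and $p$ is a nodal point.

Near $p\in N$, the set $\tK$ is the closure of $u_p^{-1}(C_p)$ for a closed non-empty $C_p\subset\R$. It contains the branches with $\lambda_i>0$ if and only if $C_p$ is unbounded below, and the other branches if and only if $C_p$ is unbounded above. Thus $C_p$ is bounded on at least one side. It also follows that, near $p$, the set $N$ is the intersection of $F$ with the nodal axes.

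Let $c_p$ be the midpoint of $[\min C_p,\max C_p]$ if $C_p$ is bounded, and the finite one of $\inf C_p$, $\sup C_p$ otherwise. This rule commutes with affine transformations of $\R$, and every level of $u_p$ adheres to every point of the nodal axes. Therefore the closures of the levels $u_p=c_p$ have the same germs at the common points of $N$. They glue to a closed subset $\widetilde H$ of a neighborhood of $N$, with $\widetilde H\cap F=N$. As $N$ is compact, $\widetilde H$ defines a closed subset of a small enough neighborhood of $F$.
\end{proof}

\section{Moments of a nodal separator}

\begin{proposition}\label{p:moments}
If there is a nodal separator $H$ in $Y$, then some $\Gamma$ extends over $\ell$. If the section has no nodal corner, we can take for $\Gamma$ a union of separatrices through nodal points.
\end{proposition}

\begin{proof}
We shrink the representative of $Y$ when necessary.

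\smallskip
\emph{Step 1: the intersection with $\Delta$.} We claim that $\sigma^{-1}(H)$ consists of exactly one level at each of some nodal points $q_1,\dots,q_s\in D$, with $s\geq1$. Moreover, along the level at $q_j$, the forms $\eta_p$ restrict to constant multiples of $\eta_{q_j}$.

By Lemma \ref{l:max}, the closure of $\sigma^{-1}(H)$ meets $D$. Blow up points of $\widetilde\Delta$ until the inclusion of $\Delta$ lifts to a morphism $\phi$ into $M$. Let $q$ be a point of the exceptional divisor adherent to the preimage of $H$. Then $p=\phi(q)\in\widetilde H\cap F$. Along a curve where some $x_i\circ\phi$ vanishes, $i\le\tau$, the residue of $\phi^*\eta_p$ is real and non-zero by (S1). Such a curve is therefore invariant. There are one or two of them through $q$. Since a level of $u_p\circ\phi$ adheres to $q$, there are two, with residues of opposite signs. So $q$ is nodal, $\phi^*\eta_p$ is a multiple of $\eta_q$, and the preimage of $H$ is one level of $u_q$.

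The additional blow-ups leave exactly one nodal point above each nodal point of $\widetilde\Delta$, with the same levels, and they create no other nodal point. This proves the claim.

\smallskip
\emph{Step 2: the two sides of $H$.} Consider locally on $Y\setminus\Sigma_Y$ the functions $\chi$ with values in $\{0,1\}$ that are locally constant outside $H$ and change value across $H$. Their germs form an unramified double covering. Over $\Delta\setminus\{0\}$ it is trivial, by Step 1 and because the dual graph is a tree.

By the Grauert--Remmert theorem \cite[XII, 5.4]{SGA1}, the covering extends to a finite map $Y'\to Y$ with $Y'$ normal. If $Y'$ had only one point over the origin, the connectedness theorem would make the preimage of $\Delta\setminus\{0\}$ connected. So $Y'$ has two such points, and the covering is trivial near the origin.

We thus get a global $\chi$. On $\widetilde\Delta$ it is constant along each block, away from the $q_j$. We choose $\chi=0$ along $Z_0$ and put
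$$\Omega=H\cup\chi^{-1}(1).$$
This set is closed in $Y\setminus\Sigma_Y$, and $\Omega\setminus H$ is open.

\smallskip
\emph{Step 3: closed forms.} The closure of $\sigma^{-1}(\Omega)$ meets $D$ at the points $q_j$ and along some logarithmic blocks $Z\neq Z_0$. The forms $\eta_{q_j}$ and $\eta_Z$ agree up to constant factors at the common nodal points. Since $\Delta$ is transversal to $\F$, each germ $h(f)\,df$ on $\Delta\setminus\{0\}$ extends uniquely to a closed form defining $\F$ on $Y$. By Step 1 these extensions agree along $H\cap\Delta$ with the $\eta_p$, up to constant factors.

Hence, on an open neighborhood $O$ of $H\cup(\Omega\cap\Delta)$ in $Y\setminus\Sigma_Y$, the foliation is locally given by closed meromorphic forms $\eta$ which differ by constant factors. Let $O^*\subset O$ be the open set where they have neither zeros nor poles. It contains $H$. Define $\Gamma$ by
$$\Gamma\setminus\{0\}=(\Omega\cap\Delta)\setminus O^*.$$
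This is a union of curves of $\B$. If there is no nodal corner, all of them are separatrices through the $q_j$.

Let us see that $\Gamma\setminus\{0\}$ is not empty. Consider the invariant curve through $q_1$ on the side $\chi=1$. If it is not in $D$, it gives a curve of $\Gamma$. Otherwise it belongs to a logarithmic block $Z=\bigcup D_i$ on which $\chi=1$. Let $r_i$ be the residue of $\eta_Z$ along $D_i$. The residue along the component through $q_1$ is non-zero. At a nodal point on $D_i$, the residue along the transversal curve is a negative multiple of $r_i$. If $\eta_Z$ had no other poles, the residue theorem would give
$$\sum_j(D_i\cdot D_j)\,r_j=a_ir_i,\qquad a_i\geq0,$$
for all $i$. Multiplying by $\bar r_i$ and adding, we contradict the negative definiteness of the intersection matrix. So there is a polar curve, not in $D$, through a non-nodal point of $Z$. It gives a curve of $\Gamma$.

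\smallskip
\emph{Step 4: the moments.} Consider $t=(x,z):Y\to\C\times\ell$. Take a small $r>0$ and then a small bidisc $T\subset\C\times\ell$. Denote by $L_t$ the part of the fiber over $t\in T$ where $\|w\|<r$. The union of $\Sigma_Y$ and the critical set of $t$ meets $L_0$ only at the origin. Its image is thus an analytic subset $\delta\subset T$, which is proper by Sard's theorem and meets $z=0$ only at the origin. The fibers are transversal to the sphere $\|w\|=r$. Over $T\setminus\delta$ they form a locally trivial smooth fibration by open Riemann surfaces.

Choose a smooth function $\rho_1$ on $Y\setminus\Sigma_Y$, equal to $1$ on $\Omega$, with support in the open set $\Omega\cup O^*$. Put $\rho=\rho_1\,\kappa(\|w\|)$, where $\kappa$ is smooth, equals $1$ on $[0,r/2]$ and vanishes near $r$. We have $\operatorname{supp}d\rho_1\subset O^*$. Also $\operatorname{supp}\rho_1\cap\overline{L_0}\subset O^*$, because $x\neq0$ on $\Gamma\setminus\{0\}$. By compactness of the shell $r/2\leq\|w\|\leq r$, we may shrink $T$ so that $\operatorname{supp}d\rho\subset O^*$ over $T$.

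The union of the $L_t$ over a small bidisc in $T\setminus\delta$ is a Stein manifold with $H^2(\,\cdot\,,\mathbb Z)=0$. So $\F$ is given there by a nowhere vanishing holomorphic form $\omega$. The form
$$\theta=d\log(\omega/\eta)$$
is unaffected by the constant factors in $\eta$. It is meromorphic on $O$ and holomorphic on $O^*$. We define
$$
s_k(t)=\frac1{2\pi i}\int_{L_t}y^k\,\theta\wedge d\rho,\qquad k\geq0,\quad t\in T\setminus\delta .
$$
Another choice of $\omega$ adds to $\theta$ a form holomorphic on all of $L_t$. By Stokes' theorem this does not change $s_k(t)$.

The functions $s_k$ are holomorphic. Indeed, regard $z$ as a coordinate on $\ell$. Then $y^k\theta\wedge dx\wedge dz$ is a holomorphic form of top degree on $O^*$, so its product with $d\rho$ is closed. This product has proper support over the base. Hence its integral along the fibers, a constant multiple of $s_k\,dx\wedge dz$, is closed. Note also that
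\begin{equation}\label{e:growth}
|s_k(t)|\leq C(t)\,r_1^k,\qquad r_1=\sup_{\|w\|\leq r}|y|.
\end{equation}

Take $t_0=(x_0,0)$ with $x_0\neq0$ small. The compact set $\operatorname{supp}\rho\cap L_{t_0}$ is contained in $O$. It meets the divisor of $\eta$ exactly at the $d$ points of $\Gamma\cap L_{t_0}$. Near each of them $\rho=1$, and the divisor is supported on the plaque. The residue formula gives, for $t$ near $t_0$,
\begin{equation}\label{e:sums}
s_k(t)=\sum_{i=1}^d m_i\,y_i(t)^k .
\end{equation}
Here the $y_i(t)$ are the roots of $P_\Gamma$, which are distinct, and $-m_i\neq0$ is the order of $\eta$ along the corresponding plaque.

\smallskip
\emph{Step 5: the recurrence.} By \eqref{e:sums}, the determinant $J=\det(s_{a+b})_{0\leq a,b<d}$ equals
$\prod_i m_i\prod_{i<j}(y_i-y_j)^2\neq0$ near $t_0$. So the equations
\begin{equation}\label{e:rec}
s_{b+d}+c_{d-1}s_{b+d-1}+\cdots+c_0s_b=0,
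\end{equation}
for $0\leq b<d$, determine meromorphic functions $c_0,\dots,c_{d-1}$ on the connected set $T\setminus\delta$. Near $t_0$ they are the coefficients of $P_\Gamma$, and \eqref{e:rec} holds there for all $b\geq0$. By analytic continuation it holds for all $b$ on $T\setminus\delta$.

Fix $t$ with $J(t)\neq0$. The sequence $s_k(t)$ satisfies \eqref{e:rec} and no shorter recurrence. Hence $\sum_k s_k(t)v^{-k-1}$ is a rational function whose denominator in lowest terms is $v^d+\sum_a c_a(t)v^a$. By \eqref{e:growth} the series converges for $|v|>r_1$, so the roots of this denominator have modulus at most $r_1$. The $c_a$ are therefore bounded, and they extend holomorphically to $T$ by Riemann's theorem. This means that $\Gamma$ extends over $\ell$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorems \ref{t:smooth} and \ref{t:singular}]
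Suppose that $(\star)$ fails and choose $U$ with $0\in\overline K$. By Lemma \ref{l:lines}, we get an invariant hypersurface if over each line $\ell$ some $\Gamma$ extends. Fix $\ell$. By Proposition \ref{p:trace} we may assume that $\tK$ contains no trace surface. By Proposition \ref{p:moments} it then suffices to check the hypotheses of Proposition \ref{p:separator}.

In Theorem \ref{t:smooth} the threefold $Y$ is smooth. Proposition \ref{p:nobranch} gives condition (I), and $N=\tK\cap F\neq\emptyset$.

In Theorem \ref{t:singular}, condition (II) holds because $\tK$ is the closure of $\tK\setminus E$ and contains no trace surface. Suppose that $N=\emptyset$. By \eqref{e:empty} and \eqref{e:dic} there is no compact dicritical component. All the branches at all points of $F$ lie in $\tK$, so there is no trace curve either. However, $\F|_\Delta$ has a separatrix. It produces a trace curve, by (S2) if it is not in $\pi(E)$, and by the remark following (S3) if it is. Hence $N\neq\emptyset$.
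\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Suppose that $(\star)$ fails and choose $U$ with $0\in\overline K$. Here $Y=X$. A trace surface at a point of $F$ projects into the closure of a leaf that contains a germ of curve at the origin. Since $K$ is the closure of the union of the leaves without such a curve, condition (II) holds.

If $N\neq\emptyset$, Propositions \ref{p:separator} and \ref{p:moments} and Lemma \ref{l:lines} give an invariant surface containing a separatrix through a nodal point. This is excluded. So $N=\emptyset$, and there is no compact dicritical component. All the partial separatrices are then complete, and those with convergent trace surfaces give finitely many invariant surfaces. By (S2) and the remark following (S3), these contain every germ of curve at the origin that lies in a leaf.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:jet}]
It suffices to find a plane section without nodal corners. Put $P=\omega_\nu(R)$.

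Assume that $P$ is non-zero and square-free. Consider the pairs $(a,\Delta)$, where $\Delta$ is a linear plane and $a\neq0$ is a zero of $\omega|_\Delta$. Either $a$ is a singular point, or it is a non-singular point on the hypersurface $\omega(R)=0$ and $\Delta\subset\ker\omega(a)$. These pairs depend on at most $(n-2)+(n-2)$, respectively $(n-1)+(n-3)$, parameters. The Grassmannian has dimension $2n-4$. Hence, for almost every $\Delta$, the form $\omega|_\Delta$ has no curve of zeros and $P|_\Delta$ is square-free. After one blow-up, each singular point has a non-zero eigenvalue along the exceptional line. It is simple, or the ratio of its eigenvalues is a positive rational number. In the latter case its reduction creates no nodal point. So there is no nodal corner.

In the second case, blow up the origin. The divisor $\PP^{n-1}$ is dicritical, and outside a set of codimension two in it the foliation is non-singular and transversal to it. Take a non-invariant line avoiding this set, given by $w_3=\cdots=w_n=0$. Let $\Delta$ be defined by $w_j=Q_j(w_1,w_2)$, $j\geq3$, with quadratic forms $Q_j$. The line is tangent to the foliation at finitely many points. For generic $Q_j$, the strict transform of $\Delta$ is transversal to the foliation at these points too. So $\Delta$ is a plane section whose foliation becomes non-singular after one blow-up. It has no nodal point.
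\end{proof}

We now recover the main theorem of \cite{CRV}. Consider a special relatively isolated CH-foliation without invariant surface. Its first center is the origin, by \cite[Proposition 3]{CRV}. Each later center meets the fiber over the origin in one point. So all but finitely many points of the first divisor $\PP^2$ are already simple and are not saddle-nodes. If $\PP^2$ is invariant, this forces $\omega_\nu(R)$ to vanish to order one along each of its components. If $\PP^2$ is dicritical, the coefficients of $\omega_\nu$ have finitely many common zeros in it. In both cases Corollary \ref{c:jet} applies.

\section{Foliations without tame sections}\label{s:examples}

The dual graph must be assumed to be a tree. Let $(V,0)$ be a cusp of a Hilbert modular surface, with one of its two modular foliations. Its resolution is a cycle of invariant curves whose only singular points are saddles at the corners, so there is no separatrix. The product foliation on $V\times\C$ has no invariant surface, and no leaf contains a germ of curve at the origin. Yet the section $V\times\{0\}$ has a single block.

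The next construction deals with the other claims of the Introduction. In case (b) every plane section has a tree as dual graph, so by Theorem \ref{t:smooth} it has at least two non-logarithmic blocks.

\begin{proposition}
There are CH-foliations without invariant surface that do not satisfy $(\star)$:
\begin{enumerate}
\item[(a)] on an isolated normal singularity of dimension three, with only simple singularities outside the origin;
\item[(b)] on $(\C^3,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $(b_1,b_2,c)=(2,2,1)$ in case (a) and $(b_1,b_2,c)=(1,2,0)$ in case (b).

\smallskip
\emph{Two foliations of $\PP^2$.} In case (a), consider the foliations of degree two that are singular at $s=[1:0:0]$. In case (b), consider those that also leave invariant a fixed line through $s$. Both families are irreducible. Outside a countable union of proper subvarieties, all the singular points are simple and non-degenerate, and there is no invariant algebraic curve except for the fixed line in case (b). These are the theorems of Jouanolou \cite{Jou} and of Petrovskii--Landis \cite[\S25]{IY}. The ratio of the eigenvalues at $s$ is not constant in either family. So all its values but countably many are attained by foliations with these properties.

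By Siegel's linearization theorem, for almost every $\lambda>0$ we get two such foliations $\mathcal G_1,\mathcal G_2$, given in local coordinates $(\xi,\zeta)$ at $s$ by
$$
\frac{d\zeta}{\zeta}-\mu_i\frac{d\xi}{\xi},\qquad \mu_1=-\lambda-b_1-1,\quad \mu_2=-\lambda^{-1}-b_2-1 .
$$
In case (b) the invariant line is $\zeta=0$. We fix such an irrational $\lambda$, and we rescale $\xi$ so that the charts contain $\{|\xi|<2,\ \zeta=0\}$.

\smallskip
\emph{Gluing.} Consider the cone over $\mathcal G_1$ in $\C^3$, with coordinates $(w_0,w_1,w_2)$ and vertex $q_1$. The functions $(w_0,\xi,\zeta)$ are local coordinates on the blow-up of $q_1$. The curve $\{\zeta=0,\ w_0=\xi,\ |\xi|<2\}$ projects to a smooth disc through $q_1$. Take another copy of $\C^3$, with coordinates $(x,y,z)$, origin $p$ and foliation $dy/y-\lambda\,dx/x$. Glue a neighborhood of the previous disc to a neighborhood of the disc $|x|<2$ in the $x$-axis, over $1/2<|x|<2$, by
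$$
\xi=1/x,\qquad \zeta=x^{b_1+1}y,\qquad w_0-\xi=x^{c+1}z .
$$
The two closed forms correspond. Attach the cone over $\mathcal G_2$ along the $y$-axis in the same way, exchanging $x$ and $y$.

We obtain a germ of foliated threefold $M$ along two rational curves $C_1\ni q_1$ and $C_2\ni q_2$ that meet at $p$. After blowing up $q_i$, the gluing formulas give the normal bundle $\OO(-b_i-1)\oplus\OO(-c-1)$ for the strict transform of $C_i$. Hence
$$N_{C_i/M}=\OO(-b_i)\oplus\OO(-c),$$
where the second summand is the direction of $z$. After these two blow-ups every singularity is the product of a disc and a simple non-degenerate plane singularity. So the foliation is CH, see \cite{CRS}.

A germ of invariant surface at a point of $(C_1\cup C_2)\setminus\{q_1,q_2\}$ contains a germ of $C_1$ or of $C_2$. Thus an irreducible invariant surface of $M$ contains some $C_i$ and passes through $q_i$. There it is tangent to the radial vector field, so it is the cone over an invariant curve of $\mathcal G_i$. In case (a) there is no invariant surface. In case (b) there are exactly two, $S_1$ and $S_2$, given near $p$ by $y=0$ and $x=0$.

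\smallskip
\emph{Contraction.} In case (a), the ideal of $C_1\cup C_2$ is generated at $p$ by $xy$ and $z$. Its conormal bundle restricts to $\OO(b_i-1)\oplus\OO(c)=\OO(1)^2$ on each $C_i$, and is therefore ample. By Grauert's criterion \cite{Gra}, $C_1\cup C_2$ contracts to an isolated normal singularity.

In case (b), $C_i$ has self-intersection zero in $S_i$. So $S_i$ is a $\PP^1$-bundle over a disc, with $S_i\cdot C_i=-b_i$. By the Fujiki--Nakano theorem \cite{FN}, such a ruled surface with normal degree $-1$ on the fibers is the exceptional divisor of the blow-up of a smooth curve in a smooth threefold. We contract $S_1$. The normal degree of $S_2$ becomes $-1$, and we contract it in turn. The result is $(\C^3,0)$, and the foliation extends across the curve onto which $S_1\cup S_2$ is mapped.

In both cases the fiber over the origin is $C_1\cup C_2$, and no invariant surface remains. The germ at $p$ of $\{|y|=|x|^\lambda\}$ meets this fiber only at $p$. It therefore defines a closed saturated set in a neighborhood of the fiber. As $\lambda$ is irrational, the only germ of curve at $p$ in this set is the singular curve $x=y=0$. Thus every small enough neighborhood of the origin has leaves without a germ of curve at the origin.
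\end{proof}

\end{document}
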